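\documentclass[prd,10pt]{revtex4}
\usepackage{amsmath,amssymb}

\begin{document}

\title{Scalar Field Cosmologies Realized by Wavefunctions of the
Nonlinear Schr\"odinger Equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The moments of the radial, two dimensional, cubic nonlinear Schr\"odinger
(NLS) equation are known to obey the Friedmann equations of a universe
containing a scalar field and a barotropic fluid. This does not imply that a
wavefunction with those moments exists, since a fluid of positive density
corresponds to a regime of wave collapse. A necessary and sufficient condition
for existence is derived. A cosmological history is realized by an exact,
finite-variance wavefunction if and only if either the fluid density
$\rho_{\rm mat}$ is non-positive or $\int\sqrt{\rho_{\rm mat}}\,dt$ is finite.
The criterion is valid for every scalar field potential, and for the radial
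conformal NLS equation in every dimension $d\ge2$. The integral is bounded
explicitly in terms of the norm of the wavefunction and its Ermakov-Pinney
invariant $Q$. At bounded norm the bound is of order $|Q|^{-1/2}$ as
$Q\to0^-$, and solutions attaining this order are constructed. No wavefunction
reaches a fluid-dominated big bang, whereas some universes are realized from a
kinetic-dominated big bang to the infinite future. It also follows that for
$Q<0$ radial collapse always occurs strictly before the time given by the
virial theorem, although the gap can be exponentially small.
\end{abstract}

\maketitle

\section{Introduction}
\label{intro}

An analogy between a gravitational system and a quantum fluid is most useful
when a solution of one theory can be turned into a solution of the other. Such
analogies are often established for a few averaged variables only. It then
remains to be shown that a quantum state with the prescribed averages exists.

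On the quantum side, we consider the nonlinear Schr\"odinger (NLS) equation
\begin{equation}
\label{NLS}
i\frac{\partial u}{\partial\tau}=-\frac12\nabla^2u
+\frac12\lambda(\tau)r^2u+\nu|u|^{4/d}u
\end{equation}
in $d\ge2$ dimensions, where $\lambda$ is continuous and $\nu$ is a real
constant. For $d=2$ this is the Gross-Pitaevskii equation of a trapped, planar
Bose-Einstein condensate. The width, momentum and energy of $u$ satisfy a
closed set of ordinary differential equations (ODEs), which reduces to the
Ermakov-Pinney (EP) equation \cite{VPT,GPT}.

On the gravitational side, the EP equation also governs a spatially flat
universe containing a scalar field and a barotropic fluid \cite{HL}. Lidsey
\cite{source} showed that the two sets of ODEs can be identified equation by
equation in the radial case with $d=2$, and observed that the identification
persists in other dimensions for the conformal exponent chosen in
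Eq.~(\ref{NLS}). Related dictionaries cover curved and anisotropic models and
a cosmological constant \cite{L04,DW}, and have been discussed in connection
with inflation \cite{L18} and quantum gravity \cite{Oriti}.

The dictionary of Ref.~\cite{source} assigns a solution of the moment equations
to each cosmology. However, a fluid of positive density is mapped to a negative
value of the EP invariant $Q$. This requires an attractive interaction strong
enough to cause collapse, and the wavefunction may then cease to exist while
the solution of the ODEs is still regular. The aim of this paper is to raise
the correspondence from the moment equations to the NLS equation itself. We
determine exactly which cosmological histories are realized, and we bound, with
the optimal power of $Q$, how much of a history one wavefunction can cover.

The problem is related to the theory of collapse without a trap. The virial
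theorem shows that a solution cannot outlive the zero of its variance
\cite{VPT,Glassey}; see Ref.~\cite{Fibich} for a review. Merle and Rapha\"el
\cite{MR} proved that zero-energy solutions of finite variance, other than the
soliton, collapse in both time directions. They assume a norm close to the
collapse threshold and a spectral property. The closest result for arbitrary
norm is that of Kwak and Kwon \cite{KK}. They exclude self-similar collapse
and show that a radial solution collapsing at time $T$ approaches a fixed
profile in $L^2$ outside any radius proportional to $\sqrt{T-\tau}$. This is
close in spirit to the obstruction found below. It is, however, an asymptotic
statement about the $L^2$ norm of a given solution. We require control of the
variance, which a vanishing fraction of the norm can carry, and we obtain a
bound that is uniform over solutions together with a converse. Other recent
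results at large norm concern collapse without finite variance \cite{Liu} and
the limiting density \cite{Zhang}. Our proofs use none of these theorems.

Section \ref{review} recalls the dictionary and Section \ref{criterion} states
the results. The upper bound on the lifetime of a wavefunction is derived in
Section \ref{upper}, and long-lived wavefunctions are constructed in Section
\ref{lower}. Section \ref{applications} completes the proof of the criterion
and gives applications. A discussion follows in Section \ref{conclusion}, and
an example is worked out in the Appendix. We set $\hbar=c=8\pi G_N=1$.

\section{Friedmann Equations and Wavefunction Moments}
\label{review}

Let $\rho_\phi=\frac12\dot\phi^2+W(\phi)$ be the energy density of a scalar
field, and let $\rho_{\rm mat}=Da^{-n}$ be that of a fluid, where $D$ and
$n\ne0$ are constants and a dot denotes $d/dt$. By a {\em history} we mean a
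twice continuously differentiable solution $\{a>0,\phi\}$ of
\begin{equation}
\label{friedmann}
3H^2=\rho_\phi+\rho_{\rm mat},\qquad
\dot H=-\frac12\dot\phi^2-\frac n6\rho_{\rm mat},\qquad
\dot\rho_\phi=-3H\dot\phi^2
\end{equation}
on an interval $J$ of cosmic time, where $H=\dot a/a$. The interval may be
unbounded and may end at a singularity.

By a {\em wavefunction} we mean a nonzero, radial solution of Eq.~(\ref{NLS})
that is continuous in time with values in
$\Sigma=\{u\in H^1(\mathbb R^d):ru\in L^2\}$. We use the standard local theory
\cite{Cazenave,Carles}. For constant $\lambda$ of either sign, radial data in
$\Sigma$ generate a unique radial solution, which can be continued for as long
as its norm in $\Sigma$ stays bounded.

The norm $N=\int|u|^2d^dx$ is conserved. The moments
\begin{equation}
I_2=\int r^2|u|^2d^dx,\qquad
I_3=2\,{\rm Im}\int r\,u^*\partial_ru\,d^dx,\qquad
I_4=\int\Big(\frac12|\nabla u|^2+\frac{\nu d}{d+2}|u|^{2+4/d}\Big)d^dx
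\end{equation}
satisfy
\begin{equation}
\label{moments}
\frac{dI_2}{d\tau}=I_3,\qquad
\frac{dI_3}{d\tau}=4I_4-2\lambda I_2,\qquad
\frac{dI_4}{d\tau}=-\frac12\lambda I_3 .
\end{equation}
Hence $Q=2I_2I_4-I_3^2/4$ is constant and $X=\sqrt{I_2}$ obeys the EP equation
$d^2X/d\tau^2+\lambda X=Q/X^3$. If $\nu\ge0$, the Cauchy-Schwarz inequality
gives $I_3^2\le8I_2I_4$. Thus $Q<0$ requires $\nu<0$.

The dictionary of Ref.~\cite{source} is
\begin{equation}
\label{dictionary}
d\tau=a^{n/2}dt,\quad I_2=a^n,\quad I_3=na^{n/2}H,\quad
I_4=\frac{n^2}{24}\rho_\phi,\quad
\lambda=\frac n4\Big(\frac{d\phi}{d\tau}\Big)^2,\quad
Q=-\frac{n^2D}{12}.
\end{equation}
It maps Eqs.~(\ref{friedmann}) onto Eqs.~(\ref{moments}) and the definition of
$Q$. The coupling $\nu$ does not appear in it. We say that a history is
{\em realized} if, for some $\nu$, there is a wavefunction on the whole
interval $\tau(J)$ for which Eqs.~(\ref{dictionary}) hold.

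\section{A Criterion for Realizing a Cosmology}
\label{criterion}

The dependence on the trap can be removed by the well-known lens transformation
\cite{Niederer,Carles}. Fix $V>0$ and let $B(\tau)$ be a positive solution of
$d^2B/d\tau^2+\lambda B=Q/(V^2B^3)$. Then
\begin{equation}
\label{lens}
u(\tau,x)=B^{-d/2}\,v(s,x/B)\exp\Big(\frac{ir^2}{2B}\frac{dB}{d\tau}\Big),
\qquad ds=\frac{d\tau}{B^2},
\end{equation}
solves Eq.~(\ref{NLS}) if and only if
\begin{equation}
\label{frame}
i\frac{\partial v}{\partial s}=-\frac12\nabla^2v+\frac{Q}{2V^2}r^2v
+\nu|v|^{4/d}v .
\end{equation}
The norm is unchanged and $I_2[u]=B^2I_2[v]$.

Given a wavefunction $u$, the choice $B^2=I_2[u]/V$ yields a solution of
Eq.~(\ref{frame}) with constant variance $V$. Conversely, suppose that such a
solution is given, and choose $B^2=a^n/V$. Then $I_2[u]=a^n$, and the first two
of Eqs.~(\ref{moments}) force $I_3$ and $I_4$ to take the values
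(\ref{dictionary}). A history is therefore realized precisely when
Eq.~(\ref{frame}) has a radial solution of constant variance $V$ on the
corresponding interval of $s$. Moreover, data with
\begin{equation}
\label{equilibrium}
I_2=V,\qquad I_3=0,\qquad I_4=\frac{Q}{2V}
\end{equation}
are a fixed point of the moment equations of Eq.~(\ref{frame}). They retain
these values for as long as the solution exists.

When $Q<0$, the potential in Eq.~(\ref{frame}) is an inverted oscillator of
frequency $\omega=\sqrt{|Q|}/V$. The length $\Delta s$ of the time interval,
measured in units of $1/\omega$, is
\begin{equation}
\label{sigma}
\sigma\equiv\omega\,\Delta s=\sqrt{|Q|}\int\frac{d\tau}{I_2}
=\frac{|n|}{\sqrt{12}}\int_J\sqrt{\rho_{\rm mat}}\,dt .
\end{equation}
We call $\sigma$ the {\em duration}. Where $H\ne0$ it equals
$\frac{|n|}2\int\sqrt{\Omega_{\rm mat}}\,|d\ln a|$, with
$\Omega_{\rm mat}=\rho_{\rm mat}/3H^2$, so it counts e-folds weighted by the
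contribution of the fluid. Our main result is the following.

\medskip\noindent{\bf Theorem 1.} {\em In every dimension $d\ge2$, a history on
$J$ is realized if and only if either $D\le0$, or $D>0$ and
$\int_J\sqrt{\rho_{\rm mat}}\,dt<\infty$.}\medskip

This is summarized in Table \ref{table}. It follows from two estimates on the
duration. The rescaling
\begin{equation}
\label{amplitude}
u\to\beta u,\qquad\nu\to\beta^{-4/d}\nu,\qquad N\to\beta^2N,\qquad
I_j\to\beta^2I_j,\qquad Q\to\beta^4Q
\end{equation}
leaves $\sigma$ unchanged, so these may be stated for $\nu=-1$. Let $S$ be the
area of the unit sphere in $\mathbb R^d$ and define
\begin{equation}
\label{defk}
k=\max\{2,\kappa_dN\},\qquad
\kappa_d=\frac5{4S}\Big(\frac{8d}{d+2}\Big)^{d/2}.
\end{equation}
In the planar case $\kappa_2=5/(2\pi)$.

\medskip\noindent{\bf Theorem 2.} {\em Let $\nu=-1$. For any continuous
$\lambda$, a wavefunction with norm $N$ and invariant $Q<0$ satisfies}
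\begin{equation}
\label{bound}
\sigma\le\bar\sigma\equiv66\,k^2\max\Big\{1,\frac{4N}{\sqrt{|Q|}}\Big\}
\end{equation}
{\em on its entire interval of existence.}\medskip

Let $R$ be the positive radial solution of
$-\frac12\nabla^2R+R=R^{1+4/d}$ in $H^1$ (the Townes soliton when $d=2$), and
let $N_c=\int R^2d^dx$.

\medskip\noindent{\bf Theorem 3.} {\em Let $\nu=-1$. There are positive
constants $c,C,\delta_0$, depending only on $d$, with the following property.
For each $0<\delta\le\delta_0$ there are real radial data of norm $N_c+\delta$,
satisfying Eqs.~(\ref{equilibrium}) with $V=1$ and $c\delta\le-Q\le C\delta$,
whose solution of Eq.~(\ref{frame}) exists for $|s|\le c/\delta$.}\medskip

The duration of these solutions is at least a constant multiple of
$|Q|^{-1/2}$, while their norms are bounded. The power of $Q$ in
Eq.~(\ref{bound}) therefore cannot be improved as $Q\to0^-$.

\begin{table}
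\begin{center}
\begin{tabular}{|c|c|c|c|}
\hline
Fluid & Invariant & Coupling used & Histories realized\\
\hline
$D<0$ & $Q>0$ & any $\nu\ge0$ & all\\
$D=0$ & $Q=0$ & $\nu<0$ & all\\
$D>0$ & $Q<0$ & $\nu<0$ & exactly those with
$\int\sqrt{\rho_{\rm mat}}\,dt<\infty$\\
\hline
\end{tabular}
\end{center}
\caption{\label{table}The histories carried by radial, finite-variance
wavefunctions. The outcome does not depend on $d\ge2$, and the potential
$W(\phi)$ enters only through the integral.}
\end{table}

\section{Upper Bound on the Lifetime of the Wavefunction}
\label{upper}

To prove Theorem 2, we construct a generalized moment that stays between two
positive constants but must grow exponentially. The argument combines a
localized virial identity, in the manner of Ogawa and Tsutsumi \cite{OT}, with
exponential weights of the kind used to exclude embedded eigenvalues \cite{FH}
and in unique continuation \cite{EKPV}. The essential point is that a
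sufficiently steep weight absorbs the nonlinearity at any norm.

We pass to Eq.~(\ref{frame}) with
\begin{equation}
\nu=-1,\qquad V=4N,\qquad\omega=\frac{\sqrt{|Q|}}{4N},
\end{equation}
and introduce the reduced wavefunction $w=\sqrt S\,r^{(d-1)/2}v$ and its
density $q=|w|^2$. In this Section a prime denotes $\partial/\partial r$.
Unless another measure or range is shown, integrals and $L^2$ norms are taken
with respect to $dr$ on $(0,\infty)$. Thus $\int q=N$ and $\int r^2q=4N$ at all
times.

\subsection{The Weight}

Set $L=4k\max\{1,1/\omega\}$ and
\begin{equation}
\label{defG}
G(r)=\begin{cases}
k/r,&0<r\le1,\\[2pt]
k\Big[2-\dfrac1r-\dfrac{r^2-1}{L^2}\Big]_+,&r\ge1,
\end{cases}
\end{equation}
where $[z]_+=\max\{z,0\}$. Define
\begin{equation}
h=\exp\int_1^rG,\qquad\psi=h^2,\qquad\chi''=\psi,\qquad\chi(0)=\chi'(0)=0 .
\end{equation}
We need five properties of these functions.

(a) We have $G\ge k/r$ on $(0,L]$, because $r(r+1)\le2L^2$ there. Hence
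$\psi=r^{2k}$ on $(0,1]$ and $\psi\ge r^{2k}$ on $[1,L]$.

(b) We have $0\le G\le2k$ for $r\ge1$ and $G=0$ for $r\ge2L$. Hence $\psi$ is
nondecreasing and $\psi\le e^{8kL}$.

(c) For almost every $r>1$ we have $G'\ge k/r^2-2kr/L^2$. Equality holds where
$G>0$. The bracket in Eq.~(\ref{defG}) is concave and is positive at $r=1$, so
its derivative is negative where $G=0$.

(d) Since $\psi$ is nondecreasing, $\chi'\le r\psi$. Integrating this gives
$2\chi\le r\chi'$.

(e) For $r\ge1$ we have $\psi\le4k\chi'$. This holds at $r=1$, where
$\chi'=1/(2k+1)$, and thereafter $\psi'=2G\psi\le4k\chi''$.

\subsection{The Virial Identity}

Consider the moment $y(s)=\int\chi q$. The derivatives of $\chi(|x|)$ of orders
two to four are bounded, so the standard virial identity \cite{Cazenave,OT}
applies (after mollifying $\chi$, whose fourth derivative has jumps):
\begin{equation}
\label{virial}
\frac{d^2y}{ds^2}=\int\Big(\psi|v'|^2-\frac14(\nabla^4\chi)|v|^2
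+\omega^2r\chi'|v|^2\Big)d^dx-\mathcal N,\qquad
\mathcal N=\frac2{d+2}\int(\nabla^2\chi)|v|^{2+4/d}d^dx .
\end{equation}
Write $c_d=(d-1)(d-3)/4$, so that $c_d\ge-1/4$. An integration by parts and the
radial form of $\nabla^4$ give
\begin{align}
\int\psi|v'|^2d^dx&=\int\psi|w'|^2
+\int\Big(\frac{c_d\psi}{r^2}+\frac{(d-1)\psi'}{2r}\Big)q,\\
\frac14\nabla^4\chi&=\frac{\psi''}4+\frac{(d-1)\psi'}{2r}
+c_d\Big(\frac\psi{r^2}-\frac{\chi'}{r^3}\Big).
\end{align}
Now put $f=hw$. Since $h=r^k$ near the origin, with $k\ge2$, and $h$ is
constant at large $r$, we have $f\in H^1(0,\infty)$ and $f(0)=0$. No boundary
terms arise in the integrations by parts. Using
$\int\psi|w'|^2=\|f'\|^2+\int hh''q$ and $hh''-\psi''/4=G'\psi/2$, we find
\begin{equation}
\label{master}
\frac{d^2y}{ds^2}=\big(\|f'\|^2-\mathcal N\big)+\int Uq
+\frac{\omega^2}2\int r\chi'q,\qquad
U\equiv\frac12G'\psi+\frac{c_d\chi'}{r^3}+\frac{\omega^2}2r\chi' .
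\end{equation}
We show that the first two terms on the right-hand side are non-negative.

\subsection{The Nonlinear Term}

The function $g=hq=|f|^2/h$ vanishes at the origin and satisfies
\begin{equation}
g'+Gg=2\,{\rm Re}(w^*f').
\end{equation}
Both $g$ and $G$ are non-negative. Integration from the origin therefore shows
that $\sup g$ and $\int Gg$ are each at most $2\sqrt N\|f'\|$. It follows that
$\int Gg^2\le4N\|f'\|^2$, and property (a) gives
\begin{equation}
\int_0^L\frac{\psi q^2}r\le\frac{4N}k\|f'\|^2 .
\end{equation}
For $r>L$ we use $\psi q=|f|^2\le r\|f'\|^2$ and
$\int_L^\infty q\le4N/L^2\le N/k$. Adding the two ranges, and recalling Hardy's
inequality, we have
\begin{equation}
\label{two}
\int\frac{\psi q^2}r\le\frac{5N}k\|f'\|^2,\qquad
\int\frac{\psi q}{r^2}\le4\|f'\|^2 .
\end{equation}
Property (d) implies $\nabla^2\chi\le d\,\psi$. H\"older's inequality then
yields
\begin{align}
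\mathcal N&\le\frac{2d}{d+2}\,S^{-2/d}
\int\Big(\frac{\psi q^2}r\Big)^{2/d}\Big(\frac{\psi q}{r^2}\Big)^{1-2/d}
\nonumber\\
&\le\frac{8d}{d+2}\Big(\frac{5N}{4Sk}\Big)^{2/d}\|f'\|^2
=\Big(\frac{\kappa_dN}k\Big)^{2/d}\|f'\|^2\le\|f'\|^2 .
\end{align}

\subsection{The Linear Term and the Duration}

We claim that, almost everywhere,
\begin{equation}
\label{Ubound}
U\ge\frac{3k}8r^2-k .
\end{equation}
By (d) and $k\ge2$, we have $c_d\chi'/r^3\ge-k\psi/(8r^2)$. For $r<1$ this
gives $U\ge-\frac{5k}8r^{2k-2}\ge-\frac{5k}8$, which implies
Eq.~(\ref{Ubound}). For $r>1$, properties (c) and (e), together with
$\omega^2\ge16k^2/L^2$, give
\begin{equation}
\label{Uouter}
U\ge\frac{3k}8\frac\psi{r^2}+\frac{4k^2}{L^2}r\chi' .
\end{equation}
If $r\le L$, the first term is at least $3kr^2/8$ by (a). If $r>L$, then
\begin{equation}
\chi'\ge\frac{L^{2k+1}}{2k+1}+(r-L)L^{2k}\ge\frac{rL^{2k}}{2k+1},
\end{equation}
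and the second term in Eq.~(\ref{Uouter}) is at least $kr^2$. This proves the
claim. Because the variance equals $4N$, it follows that $\int Uq\ge kN/2>0$.

Eq.~(\ref{master}) and property (d) now imply
\begin{equation}
\label{growth}
\frac{d^2y}{ds^2}\ge\omega^2y .
\end{equation}
On the other hand,
$\frac14r^2-\frac12\le\frac12[r-1]_+^2\le\chi\le\frac12e^{8kL}r^2$, so that
\begin{equation}
\label{ybounds}
\frac N2\le y\le2Ne^{8kL}.
\end{equation}
Suppose that the solution exists on a closed interval with midpoint $s_0$ and
length $\sigma/\omega$. By Eq.~(\ref{growth}), the sum of the values of $y$ at
the endpoints is at least $2y(s_0)\cosh(\sigma/2)$. Eq.~(\ref{ybounds}) then
gives $\cosh(\sigma/2)\le4e^{8kL}$, and hence
\begin{equation}
\sigma\le16kL+2\ln8\le66k^2\max\{1,1/\omega\}.
\end{equation}
Exhausting the interval of existence by closed intervals proves Theorem 2.

\section{Construction of Long-Lived Wavefunctions}
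\label{lower}

The formal theory of critical collapse suggests that a slightly supercritical
soliton in an inverted oscillator decays only by tunnelling
\cite{Fraiman,LPSS}. Profiles of this type also underlie the rigorous analysis
of Refs.~\cite{Perelman,MR}. We prove Theorem 3 by a variational argument that
needs no spectral information.

In this Section integrals are over $\mathbb R^d$, and $\nu=-1$. We write
$p=2+4/d$ and
\begin{equation}
M(v)=\int|v|^2,\qquad K(v)=\int|\nabla v|^2,\qquad
P(v)=\frac2p\int|v|^p,\qquad E=\frac12K-P=I_4 .
\end{equation}
We use the sharp Gagliardo-Nirenberg inequality \cite{Weinstein} and the radial
estimate of Strauss \cite{Strauss},
\begin{equation}
\label{GN}
P\le\frac12\Big(\frac M{N_c}\Big)^{2/d}K,\qquad
|v(r)|^2\le\frac2S\,r^{1-d}\sqrt{MK}.
\end{equation}
The first is an equality for $R$, which has $E(R)=0$ and decays exponentially
together with its gradient.

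Let $N=N_c+\delta$ with $0<\delta\le N_c$, and put $\gamma=1/(8dN_c)$. We call
a radial function {\em admissible} if $M=N$ and $E\le0$, in which case
$P\ge K/2$. By Eq.~(\ref{GN}), any function of norm $N$ satisfies
\begin{equation}
\label{Elower}
E\ge-8\gamma\delta K .
\end{equation}

\subsection{Removing the Tail}

Let $v$ be admissible and write $K=K(v)$. Let $\theta(r)\in[0,\pi/2]$ be a
Lipschitz function that vanishes for $r\le A/\sqrt K$, where $A$ is a constant
to be fixed. Define
\begin{equation}
v_1=v\cos\theta,\qquad v_2=v\sin\theta,\qquad m=M(v_2),\qquad
\Theta=\int\theta'^2|v|^2 .
\end{equation}
Then $M(v_1)=N-m$ and $K(v_1)+K(v_2)=K+\Theta$. For $r\ge A/\sqrt K$, the
Strauss estimate bounds $|v|^{4/d}$ by a constant times $A^{-2(d-1)/d}K$. We
fix $A$, depending only on $d$, so that this is at most $\gamma K$. Since
$1-\cos^p\theta\le\frac p2\sin^2\theta$, we obtain
\begin{equation}
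P(v_1)\ge P(v)-\gamma Km\ge K/4 .
\end{equation}
In particular $v_1\ne0$, and the norm may be restored by the factor
$\mu=(1-m/N)^{-1/2}$. This satisfies $\mu^{4/d}-1\ge2m/(dN)\ge8\gamma m$.
Substitution into $\mu^{-2}E(\mu v_1)=E(v_1)-(\mu^{4/d}-1)P(v_1)$ gives
\begin{equation}
\label{cutA}
\mu^{-2}E(\mu v_1)+\frac12K(v_2)+\gamma Km\le E(v)+\frac12\Theta .
\end{equation}
By Eq.~(\ref{Elower}), the first term is at least $-8\gamma\delta(K+\Theta)$.
As $E(v)\le0$ and $8\gamma\delta\le\frac12$, we also have
\begin{equation}
\label{cutB}
\gamma Km\le8\gamma\delta K+\Theta .
\end{equation}

We now introduce a radius $\ell$ and the variance $Y$ of the tail beyond it:
\begin{equation}
\ell=\frac\eta{\sqrt\delta},\qquad Y(v)=\int[r-\ell]_+^2|v|^2 .
\end{equation}
The constant $\eta\le1/16$ is fixed below, and $\delta$ is then taken
sufficiently small. In the estimates that follow, $c$ and $C$ denote positive
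constants that depend only on $d$, and not on $\eta$ or $\delta$.

\subsection{A Constrained Minimum of the Energy}

Apply Eq.~(\ref{cutB}) with
$\theta=\frac\pi2\min\{1,[r-A/\sqrt K]_+/(2\ell)\}$. Then $\Theta\le C/\ell^2$,
and $\sin\theta\ge2\theta/\pi$ gives
\begin{equation}
\int\min\{2\ell,[r-A/\sqrt K]_+\}^2|v|^2\le4\ell^2m\le32\eta^2+\frac CK .
\end{equation}
Hence every admissible function obeys
\begin{equation}
\label{trunc}
\int\min\{2\ell,r\}^2|v|^2\le64\eta^2+\frac CK\le\frac14+\frac CK .
\end{equation}
Suppose that $I_2(v)=1$. The left-hand side equals one if $v$ is supported in
$r\le2\ell$, and in general it is at least $1-4Y$. Thus, for admissible $v$
with $I_2=1$,
\begin{equation}
\label{Kbound}
K\le C\qquad\text{if $v$ is supported in $r\le2\ell$, or if $Y\le1/8$.}
\end{equation}

Let $\mathcal C$ be the set of radial $H^1$ functions supported in $r\le2\ell$
with $M=N$ and $I_2=1$. Its infimum energy $E_*=\inf_{\mathcal C}E$ satisfies
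\begin{equation}
\label{Estar}
-C\delta\le E_*\le-c\delta .
\end{equation}
The lower bound follows from Eqs.~(\ref{Elower}) and (\ref{Kbound}). For the
upper bound, cut $R$ off smoothly between $\sqrt\ell$ and $2\sqrt\ell$, multiply
by a constant so that $M=N$, and dilate so that $I_2=1$. Here the dilation
$v\to\beta^{d/2}v(\beta x)$ preserves $M$, multiplies $E$ by $\beta^2$ and
divides $I_2$ by $\beta^2$. The dilation factor has a positive limit as
$\delta\to0$, so the result lies in $\mathcal C$. The cutoff changes $M$, $K$
and $P$ by $O(e^{-c\sqrt\ell})=o(\delta)$. The bound then follows from
$E(\zeta R)=\frac12\zeta^2(1-\zeta^{4/d})K(R)$ with $\zeta^2=N/N_c$.

\subsection{Control of the Tail}

Let $v$ be admissible with $I_2=1$. The uncertainty principle gives
$K\ge K_0\equiv d^2N_c^2/4$. Define
\begin{equation}
r_0=\frac A{\sqrt{K_0}},\qquad\alpha=\frac{\sqrt{\gamma K_0}}\pi,\qquad
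\epsilon=e^{-2\alpha\ell}.
\end{equation}
Note that $\epsilon$ vanishes faster than any power of $\delta$. From now on we
take
\begin{equation}
\theta=\frac\pi2\,\frac{e^{\alpha(r-r_0)}-1}{e^{\alpha(\ell-r_0)}-1}
\qquad(r_0\le r\le\ell),
\end{equation}
with $\theta=0$ for $r<r_0$ and $\theta=\pi/2$ for $r>\ell$. Then
$0\le\theta'\le\frac{\pi\alpha}2\sin\theta+Ce^{-\alpha\ell}$, so
\begin{equation}
\label{Theta}
\Theta\le\frac12\gamma K_0m+C\epsilon .
\end{equation}
Eq.~(\ref{cutB}) now yields
\begin{equation}
\label{msmall}
m\le16\delta+C\epsilon\le17\delta .
\end{equation}

Assume in addition that $Y\le1/8$ and $E(v)\le E_*+\epsilon$. The variance
$Z=I_2(v_2)$ of the discarded part satisfies
\begin{equation}
\label{Z}
Z\le2\ell^2m+2Y\le34\eta^2+\frac14\le\frac12 .
\end{equation}
The function $\mu v_1$ has norm $N$, is supported in $r\le\ell$, and has
variance $\mu^2(1-Z)\ge\frac12$. Dilating it to unit variance produces an
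element of $\mathcal C$ with energy $\mu^2(1-Z)E(\mu v_1)$. Since $E_*<0$ and
$\mu\ge1$, it follows that
\begin{equation}
\mu^{-2}E(\mu v_1)\ge\frac{E_*}{\mu^4(1-Z)}\ge E_*(1+2Z).
\end{equation}
We insert this into Eq.~(\ref{cutA}) and use Eqs.~(\ref{Estar}), (\ref{Theta})
and (\ref{Z}):
\begin{equation}
\frac12K(v_2)+\frac34\gamma K_0m\le2|E_*|Z+C\epsilon
\le C\eta^2m+C\delta Y+C\epsilon .
\end{equation}
For small $\eta$, the term $C\eta^2m$ is absorbed on the left. Because $v_2=v$
for $r\ge\ell$, we arrive at
\begin{equation}
\label{tail}
\int_{r>\ell}|\nabla v|^2+m\le C_*(\delta Y+\epsilon),
\end{equation}
where $C_*$ depends only on $d$. We fix $\eta$ so that this holds and
$2C_*\eta^2\le1$.

\subsection{Time Evolution}

Choose $v_0\in\mathcal C$ with $E(v_0)\le E_*+\epsilon$. Replacing $v_0$ by
$|v_0|$ does not raise the energy, so we may take it to be real. Set
$Q=2E(v_0)$. Then $c\delta\le-Q\le C\delta$ by Eq.~(\ref{Estar}), and
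Eqs.~(\ref{equilibrium}) hold with $V=1$. The solution of Eq.~(\ref{frame})
with these data therefore remains admissible, with $I_2=1$ and $E=E(v_0)$.

The support of $v_0$ and Eq.~(\ref{msmall}) give
$Y(0)\le\ell^2m\le17\eta^2<1/8$. Eq.~(\ref{tail}) then applies and gives
$Y(0)\le C_*\eta^2[Y(0)+\epsilon/\delta]$. Hence $Y(0)\le\epsilon/\delta$. For
as long as $Y\le1/8$, the continuity equation and Eq.~(\ref{tail}) imply
\begin{equation}
\Big|\frac{dY}{ds}\Big|=\Big|2\,{\rm Im}\int[r-\ell]_+v^*\partial_rv\Big|
\le2\Big(Y\int_{r>\ell}|\nabla v|^2\Big)^{1/2}
\le2\sqrt{C_*\delta}\,\Big(Y+\frac\epsilon\delta\Big).
\end{equation}
Integrating, we find
\begin{equation}
Y(s)\le\frac2\delta\exp\big(-2\alpha\ell+2\sqrt{C_*\delta}\,|s|\big).
\end{equation}
For $|s|\le\alpha\eta/(2\sqrt{C_*}\,\delta)$ the right-hand side is at most
$2e^{-\alpha\ell}/\delta$, which is less than $1/8$ when $\delta$ is small. By
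continuity, $Y$ cannot reach $1/8$ in this interval. Eq.~(\ref{Kbound}) then
bounds the solution in $\Sigma$, so it exists throughout the interval. This
proves Theorem 3.

\section{Realizable Cosmologies and the Time of Collapse}
\label{applications}

\subsection{Proof of the Criterion}

Suppose that a history with $D>0$ is realized. Then $Q<0$, so $\nu<0$, and we
may rescale to $\nu=-1$. Theorem 2 and Eq.~(\ref{sigma}) show that
$\int_J\sqrt{\rho_{\rm mat}}\,dt$ is finite.

For the converse, we need a solution of Eq.~(\ref{frame}) with constant
variance $V$ on a sufficiently long interval. There are three cases.

If $D<0$, then $Q>0$. Take any $\nu\ge0$ and any real, radial test function.
Adjust its amplitude until $2I_2I_4=Q$, and let $V$ be its variance.
Eqs.~(\ref{equilibrium}) hold and $K\le2I_4$, so the solution exists for all
$s$.

If $D=0$, take $\nu=-1$ and $v=e^{is}R$.

If $D>0$ and $\sigma$ is finite, choose $\delta$ so small that the solution of
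Theorem 3 has duration greater than $\sigma$. Denote its invariant by
$Q_\delta$, and apply Eq.~(\ref{amplitude}) with $\beta^4=Q/Q_\delta$. The
result solves Eq.~(\ref{frame}) with $V=\beta^2$, because $Q/V^2=Q_\delta$, and
its duration is unchanged. This completes the proof of Theorem 1.

In the last case the coupling can in fact be any prescribed negative number. A
constant rescaling of $a$ at fixed $\rho_{\rm mat}$ changes $Q$ by an arbitrary
positive factor, but alters neither the flat spacetime nor $\sigma$.

\subsection{Cosmological Consequences}

For a scaling solution with constant $\Omega_{\rm mat}>0$, the duration is
$\frac{|n|}2\sqrt{\Omega_{\rm mat}}\,\Delta\ln a$. Any finite number of e-folds
can be realized, but neither asymptotic end can. The corresponding solutions of
the moment equations in Ref.~\cite{source}, for which $I_2$ is linear in $\tau$,
are therefore not the moments of any wavefunction on their full range. More
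generally, no wavefunction reaches a big bang at which $\Omega_{\rm mat}$ stays
bounded away from zero.

If instead the kinetic energy of the field dominates the singularity, then
$a\propto t^{1/3}$ and $\sqrt{\rho_{\rm mat}}\propto t^{-n/6}$. This is
integrable for $n<6$, so the history is realized all the way back to the
singularity. The integral also converges in a de Sitter future whenever $n>0$.

Spatial curvature is described by $n=2$, for which the integral is proportional
to the conformal time $\int dt/a$. Every closed universe sourced by a scalar
field is realized. An open one is realized exactly when its range of conformal
time is finite.

\subsection{Collapse Without a Trap}

Let $\lambda=0$, $\nu=-1$ and $Q<0$. Then
$I_2=I_2(0)+I_3(0)\tau+2I_4\tau^2$ has discriminant $-4Q>0$, so its zeros are
simple. The virial theorem bounds the collapse time $T$ by the first positive
zero $T_0$, when there is one \cite{VPT,Glassey}. The integral $\int d\tau/I_2$
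diverges at a simple zero, so Theorem 2 shows that $T<T_0$ for a radial
solution of any norm. Thus the whole wavepacket can shrink to zero variance
only if $Q=0$, as it does for the lens transform of $R$.

For real initial data the solution exists on $(-T,T)$, with duration
$2\,{\rm artanh}(T/T_0)$. Hence
\begin{equation}
T\le T_0\tanh(\bar\sigma/2).
\end{equation}
For the data of Theorem 3, the upper and lower bounds on the duration combine
to give
\begin{equation}
\exp\Big(-\frac C{\sqrt{N-N_c}}\Big)\le1-\frac T{T_0}
\le\exp\Big(-\frac c{\sqrt{N-N_c}}\Big)
\end{equation}
when $N-N_c$ is small, with constants depending only on $d$. The virial bound
is therefore approached exponentially closely but is never attained.

Finally, if $I_4=0$ and $I_3\ne0$, the variance is linear in $\tau$ and
$\int d\tau/I_2$ diverges in both directions. Such a radial solution collapses
in finite time in both the past and the future. For this class of data, the
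restriction on the norm and the spectral assumption of Ref.~\cite{MR} are
unnecessary.

\section{Conclusion and Discussion}
\label{conclusion}

We have determined when the correspondence between the Friedmann equations and
the moments of the NLS equation is carried by a true wavefunction. There is no
restriction if the fluid density is non-positive. If it is positive, the only
restriction is that $\int\sqrt{\rho_{\rm mat}}\,dt$ be finite. The underlying
mechanism is that a wavepacket cannot hold a constant width indefinitely in an
inverted oscillator, although it can do so for a duration of order
$|Q|^{-1/2}$.

The obstruction refers to the dictionary (\ref{dictionary}), in which the fluid
is represented by $Q$. If only the scale factor is to be reproduced, one may
set $Q=0$ and $\lambda=-X^{-1}d^2X/d\tau^2$ and use the soliton. In that case
$\lambda$ and $I_4$ no longer represent the scalar field alone.

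Some questions remain open. The numerical constant in Eq.~(\ref{bound}) has not
been optimized, and we make no claim of sharpness for large $N$ or $|Q|$. The
construction of wavefunctions remains valid if non-radial solutions are
admitted, but our proof of necessity uses radial symmetry in an essential way.
The methods of Refs.~\cite{Liu,Zhang} may help to decide whether a non-radial
wavefunction can reach a fluid-dominated singularity.

\section*{APPENDIX: DUST, VACUUM ENERGY AND A FREE FIELD}

Take $n=3$, $D>0$ and a constant potential $W=\Lambda>0$. The field equation
gives $\frac12\dot\phi^2=\Pi/a^6$ with $\Pi\ge0$, and the trap is
$\lambda=3\Pi/(2a^9)$. In terms of $z=a^3=I_2$, Eq.~(\ref{sigma}) becomes
\begin{equation}
\sigma=\frac{\sqrt D}2\int\frac{dz}{\sqrt{z(\Lambda z^2+Dz+\Pi)}} .
\end{equation}

If $\Pi=0$, this is the $\Lambda$CDM model and the trap is absent. The duration
from a time $t_0$ to the infinite future is
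\begin{equation}
\sigma={\rm artanh}\sqrt{\Omega_{\rm mat}(t_0)} .
\end{equation}
It is finite for every $t_0$ after the big bang, so each such interval is
realized. However, a wavefunction that realizes one must satisfy
$\Omega_{\rm mat}(t_0)\le\tanh^2\bar\sigma<1$, and the complete history is not
realized.

If $\Pi>0$, the integral converges over the whole range $0<z<\infty$. For
example, $\sigma=\pi/\sqrt2$ when $D^2=4\Lambda\Pi$. An arbitrarily small amount
of scalar kinetic energy therefore allows a single wavefunction to describe the
entire universe, from the big bang to the de Sitter future.

\end{document}
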